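\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\supp}{supp}
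\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Spech}{\operatorname{Spec}^{\mathrm h}}
\newcommand{\sLat}{\underline{\Lat}}

\title{Tensor exact categories and algebraic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the tensor exact category of lattices over a purely odd Lie superalgebra, defined over a finite-dimensional local superalgebra in characteristic zero. When the structure constants are linear, we classify the thick tensor ideals: they correspond to the cones that are invariant under a family of quadratic vector fields. Unless the bracket vanishes, the higher extensions of the unit do not detect projectivity. They need not be finitely generated, and they can fail to determine the Balmer spectrum even when all finiteness conditions hold. Thus the analogues of the Etingof--Ostrik and Nakano--Vashaw--Yakimov conjectures fail for finite flat supergroup schemes over superrings. Every finite lattice occurs as a Balmer spectrum in this way, and the spectrum of every finitely generated differential algebra occurs as a locally closed part of one.
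\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bennett-Tennenhaus, Goodbody, Letz and Shah \cite{BGLS} attach two invariants to a strong tensor extriangulated category. One is the graded-commutative ring $\BE^*(\unit,\unit)$ of higher extensions of the unit. The other is the Balmer spectrum, which classifies the radical thick tensor ideals as in \cite{Balmer}. For the modules over a finite group, the ring is noetherian and its homogeneous prime spectrum is the Balmer spectrum; see \cite{BCR} and \cite{BGLS}. How far this extends is a central question in the subject.

For finite tensor categories the expected answer is given by two conjectures. Etingof and Ostrik \cite{EO} predict that $\BE^*(\unit,\unit)$ is finitely generated, and that each $\BE^*(X,Y)$ is a finite module over it. Nakano, Vashaw and Yakimov \cite{NVY} predict that a central subring, which is the whole ring in the braided case, determines the spectrum. For recent work on them see \cite{Bergh,AAMM}. The same pattern is known to persist for exact categories that are not abelian. For the lattices over a finite flat group scheme over any commutative noetherian ring, finite generation is due to van der Kallen \cite{vdK}, extending \cite{FS}, and the classification of tensor ideals is in \cite{BBIKP}; see also \cite{Lau1,Lau2}. In another direction, Drupieski \cite{Drupieski} proved finite generation for finite supergroup schemes over a field.

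The aim of this paper is to show that the pattern breaks down for finite flat supergroup schemes over superrings, and to determine what replaces it. Let $k$ be an algebraically closed field of characteristic zero, and $\Lambda$ a finite-dimensional local supercommutative $k$-algebra with maximal ideal $\fm$. Let $\fg$ be a Lie superalgebra over $\Lambda$ that is free on $n$ odd generators. Its enveloping algebra is a finite free cocommutative Hopf superalgebra. The representations that are finite and free over $\Lambda$ form a rigid Frobenius tensor exact category $\Lat(\fg)$. In Section~\ref{sec:lattices} we encode the bracket of $\fg$ as an expression
\[
\varepsilon_1Q_1+\dots+\varepsilon_mQ_m\,,
\]
where the $\varepsilon_a\in\Lambda$ are odd and the $Q_a$ are quadratic vector fields on $k^n$. We call $\fg$ \emph{linear} if the $\varepsilon_a$ can be chosen linearly independent modulo $\fm^2$. When $\fm^2=0$ every $\fg$ is linear, and every family of quadratic vector fields arises over such a ring. Our main result is Theorem~\ref{thm:classification}:

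\begin{introthm}\label{A}
Let $\fg$ be linear. Then $\Spc\Lat(\fg)$ is homeomorphic to the space of homogeneous prime ideals of $k[u_1,\dots,u_n]$ that are stable under $Q_1,\dots,Q_m$. The thick tensor ideals of $\Lat(\fg)$ correspond bijectively to the specialisation closed subsets of this space.
\end{introthm}

So the points of the spectrum are the algebraic invariant cones of a system of differential equations. Up to nilpotents, the ring $\BE^*(\unit,\unit)$ only sees polynomial first integrals of that system. In Section~\ref{sec:ring} we deduce:

\begin{introthm}\label{B}
Let $\fg$ be linear.
\begin{enumerate}
\item Unless $\fg$ is abelian, there is a non-projective lattice on which every class of positive degree in $\BE^*(\unit,\unit)$ acts nilpotently.
\item The ring $\BE^*(\unit,\unit)$ need not be finitely generated, even modulo nilpotents.
\item For every $n\geq1$ there is a linear $\fg$ such that $\BE^*(X,Y)$ is finite-dimensional for all lattices $X$ and $Y$, while the stable category of $\Lat(\fg)$ has Balmer spectrum $\mathbb P^{n-1}_k$.
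\end{enumerate}
\end{introthm}

In (3) both finiteness conditions of Etingof and Ostrik hold, so the failure of the cohomological classification is independent of the failure of finite generation. The spectra that occur are also very different from those of noetherian rings, as we show in Section~\ref{sec:examples}:

\begin{introthm}\label{C}
Among the spaces $\Spc\Lat(\fg)$, with $\fg$ linear and $\BE^0(\unit,\unit)=k$, one finds every finite lattice, ordered by specialisation. The space of differential prime ideals of any finitely generated commutative $k$-algebra with finitely many derivations is a locally closed subspace of one of them.
\end{introthm}

For instance, there is a Hopf superalgebra of dimension $16$ over $\mathbb C$ whose category of lattices has exactly $130$ thick tensor ideals; see Example~\ref{ex:jouanolou}.

We do not settle the two conjectures in their original form. They concern abelian categories with simple unit, whereas $\Lat(\fg)$ is not abelian when $\Lambda\neq k$. Our results show that symmetry, rigidity, finite-dimensional morphism spaces and a projective generator together are not enough for either statement.

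The tools are classical. We use the rank varieties of Aramova, Avramov and Herzog \cite{AAH} in the form given by Duflo and Serganova \cite{DS}. The nilpotence argument in Section~\ref{sec:rank} is that of Hopkins, Neeman and Thomason \cite{Neeman,Thomason}. The lattices in Section~\ref{sec:classification} are obtained by deforming the complexes of Bernstein, Gel'fand and Gel'fand \cite{BGG}. What is new is that the vector fields $Q_a$ are exactly the obstruction to realising a cone by a lattice.

\section{Lattices over odd Lie superalgebras}\label{sec:lattices}

Throughout, $k$ is algebraically closed of characteristic zero. Modules over superalgebras are $\mathbb Z/2$-graded, morphisms are even, and $\Pi$ is the parity shift. We fix $\Lambda$ and $\fm$ as in the introduction. So $\fm$ is nilpotent, it contains the odd part of $\Lambda$, and $\Lambda/\fm=k$. For a $\Lambda$-module $X$ we write $\bar X=X/\fm X$. By Nakayama's lemma, a map of finite free $\Lambda$-modules is split injective if its reduction is injective.

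\begin{lemma}\label{lem:nakayama}
Let $F^0\xrightarrow{f}F^1\xrightarrow{g}F^2$ be a complex of finite free $\Lambda$-modules whose reduction is exact. Then the complex is exact, and $\ker g$ is a free summand of $F^1$ with reduction $\ker\bar g$.
\end{lemma}

\begin{proof}
Lift a basis of the image of $\bar f$ to elements of the image of $f$. They span a free summand $F'$ of $F^1$; let $F''$ be a complement. Then $g$ vanishes on $F'$. On $F''$ it is injective modulo $\fm$, and hence injective. So $\ker g=F'$, and this is contained in the image of $f$.
\end{proof}

\subsection{The tensor exact category}

Let $\fg$ be a Lie superalgebra over $\Lambda$ with a basis $\xi_1,\dots,\xi_n$ of odd elements, where $n\geq 1$. Then
\[
[\xi_i,\xi_j]=\sum_lc_{ij}^l\xi_l
\]
with $c_{ij}^l\in\Lambda$ odd. We identify $V=k^n$ with the $k$-span of the basis, by sending $v$ to $\xi_v=\sum v_i\xi_i$. By the Poincar\'e--Birkhoff--Witt theorem \cite[\S1.3.7]{DM}, the enveloping algebra $U$ of $\fg$ is free of rank $2^n$ over $\Lambda$, and $\bar U=\ext V$. In particular $U$ is a finite-dimensional local $k$-algebra.

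A \emph{lattice} is a $U$-module that is finite and free over $\Lambda$. The category $\Lat(\fg)$ of lattices is closed under extensions of $U$-modules, and so it is an exact category. Its short exact sequences split over $\Lambda$. Hence $\otimes=\otimes_\Lambda$ is a biexact symmetric monoidal structure with unit $\unit=\Lambda$, and each lattice $X$ has the dual $X^*$. By \cite{BGLS}, this makes $\Lat(\fg)$ a strong tensor extriangulated category.

There are enough projectives, and they are the finite free $U$-modules. A lattice $X$ is free over $U$ if and only if $\bar X$ is free over $\ext V$: lift a basis and compare dimensions. It follows that the projectives are closed under duals and under tensoring with any lattice. So $\Lat(\fg)$ is Frobenius, and its stable category $\sLat(\fg)$ is a rigid tensor triangulated category.

As in \cite{BGLS}, a \emph{thick tensor ideal} is a non-empty full subcategory that is closed under summands and under tensoring with any object, and has the 2-out-of-3 property for short exact sequences. We write $\thick^\otimes(Y)$ for the one generated by $Y$. If $Y\neq0$, then $Y\otimes U$ is a non-zero projective, and so $\thick^\otimes(Y)$ contains all projectives. Therefore the non-zero thick tensor ideals of $\Lat(\fg)$ correspond to the thick tensor ideals of $\sLat(\fg)$. Every thick tensor ideal is radical, because $X$ is a summand of $X\otimes X^*\otimes X$. The space $\Spc\Lat(\fg)$ consists of the proper prime thick tensor ideals. The sets $\{\cP\mid X\notin\cP\}$ form a basis of closed subsets.

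\subsection{The Chevalley--Eilenberg complex}

Let $S=k[u_1,\dots,u_n]$ be the ring of polynomial functions on $V$, and $S^r$ its component of degree $r$. We regard $S$ as purely even. A \emph{quadratic vector field} is a derivation of $S$ that raises degrees by one. We write
\begin{equation}\label{eq:fields}
-\tfrac12\sum_{i,j,l}c_{ij}^l\,u_iu_j\frac{\partial}{\partial u_l}=\sum_{a=1}^m\varepsilon_aQ_a
\end{equation}
with odd elements $\varepsilon_a\in\Lambda$ and quadratic vector fields $Q_a$. The Jacobi identity says that this odd derivation of $\Lambda\otimes_kS$ has square zero, that is
\begin{equation}\label{eq:jacobi}
\sum_{a<b}\varepsilon_a\varepsilon_b[Q_a,Q_b]=0\,.
\end{equation}
Conversely, any $\varepsilon_a$ and $Q_a$ satisfying \eqref{eq:jacobi} define a Lie superalgebra through \eqref{eq:fields}.

\begin{definition}
We call $\fg$ \emph{linear} if it has a presentation \eqref{eq:fields} in which $\varepsilon_1,\dots,\varepsilon_m$ are linearly independent in $\fm/\fm^2$. In this case we fix such a presentation.
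\end{definition}

\begin{example}\label{ex:squarezero}
Let $\Lambda_m=k\oplus k\varepsilon_1\oplus\dots\oplus k\varepsilon_m$, with the $\varepsilon_a$ odd and all products $\varepsilon_a\varepsilon_b$ zero. Then \eqref{eq:jacobi} is automatic. So any quadratic vector fields $Q_1,\dots,Q_m$ define a linear Lie superalgebra over $\Lambda_m$, which we denote by $\fg(Q_1,\dots,Q_m)$. Here $\BE^0(\unit,\unit)=k$.
\end{example}

The Chevalley--Eilenberg complex of a lattice $X$ is $C(X)=X\otimes_kS$, graded by the degree in $S$, with the odd differential
\begin{equation}\label{eq:differential}
d=D+\sum_a\varepsilon_a\otimes Q_a\,,\quad\text{where}\quad D=\sum_i\xi_i\otimes u_i\,.
\end{equation}
We denote its cohomology by $H^*(X)$. The reduction $\bar C(X)=\bar X\otimes_kS$ has the $S$-linear differential $D$.

The functor sending $X$ to the part of $C^r(X)$ of parity $r$ is represented by a finite free $U$-module. These modules form a complex over $\unit$ whose reduction is the Koszul resolution of $k$ over $\ext V$. By Lemma~\ref{lem:nakayama} it is a projective resolution of $\unit$. Hence
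\begin{equation}\label{eq:ext}
\BE^r(X,Y)\ \text{ is the part of parity $r$ of }\ H^r(X^*\otimes Y)\,.
\end{equation}
As usual, the tensor product of extensions is induced, up to sign, by the isomorphism $C(X)\otimes_{C(\unit)}C(Y)\cong C(X\otimes Y)$.

\section{Rank varieties}\label{sec:rank}

In this section $\fg$ need not be linear. We show that membership in a thick tensor ideal is decided by a closed cone in $V$.

\subsection{The Duflo--Serganova functors}

For $v\in V$ the element $\xi_v$ has square zero on $\bar X$. Following \cite{AAH,DS}, we let $\DS_v(X)$ be the homology of $(\bar X,\xi_v)$, and we set
\[
\cV(X)=\{v\in V\mid\DS_v(X)\neq0\}\,.
\]
The functor $\DS_v$ is monoidal by the K\"unneth formula, and a short exact sequence of lattices induces a long exact sequence. Therefore
\begin{equation}\label{eq:tensor}
\cV(X\oplus Y)=\cV(X)\cup\cV(Y)\quad\text{and}\quad\cV(X\otimes Y)=\cV(X)\cap\cV(Y)\,,
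\end{equation}
and the variety of each term of a short exact sequence lies in the union of the other two. Note that $\cV(\unit)=V$ and $\cV(U)=\{0\}$, and that $\cV(X)$ is empty only when $X=0$.

The fibre of $\bar C(X)$ at $v$ is $(\bar X,\xi_v)$. So a class $z\in H^r(X)$ has a value $z(v)\in\DS_v(X)$. This is natural in $X$ and compatible with tensor products.

\begin{lemma}\label{lem:support}
The set $\cV(X)$ is the support of the finitely generated graded $S$-module $H(\bar C(X))$. In particular, it is a closed cone.
\end{lemma}

\begin{proof}
We forget the degree and localise at $v$. The fibre of $\bar C(X)$ is obtained by successively dividing by the elements $u_i-v_i$, which form a regular sequence. At each step the long exact sequence and Nakayama's lemma show that the homology of the quotient vanishes if and only if the previous homology does.
\end{proof}

\subsection{Tensor nilpotence}

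\begin{proposition}\label{prop:nilpotence}
Let $L$ be a lattice and $z\in H^r(L)$ a class of pure parity. If $z(v)=0$ for all $v\in V$, then $z^{\otimes s}=0$ in $H^{rs}(L^{\otimes s})$ for some $s\geq1$.
\end{proposition}

\begin{proof}
We choose a cocycle representing $z$ and let $\bar z\in\bar C(L)$ be its reduction. We call an ideal $J$ of $S$, not necessarily homogeneous, \emph{good} if some $\bar z^{\otimes s}$ is a boundary in $\bar C(L^{\otimes s})/J\bar C(L^{\otimes s})$. Equivalently, $\bar z^{\otimes s}$ is homologous to a cycle in $J\bar C(L^{\otimes s})$. Any ideal containing a good ideal is good, and the product of two good ideals is good.

We claim that the zero ideal is good. If not, let $J$ be maximal among the ideals that are not good. Then $J$ is prime, and we work over the domain $R=S/J$. There is a non-zero $f\in R$ such that $\bar C(L)\otimes_SR[f^{-1}]$ is the direct sum of a contractible differential module and a free module with zero differential. The component of $\bar z$ in the second summand vanishes at every closed point, and so it is zero. Hence $f^e\bar z$ is a boundary over $R$ for some $e\geq1$. By the maximality of $J$, some $\bar z^{\otimes s}$ is homologous over $R$ to an element $f^ey$. As $R$ is a domain and the modules are free, $y$ is a cycle. Then $\bar z^{\otimes(s+1)}$ is homologous to $y\otimes f^e\bar z$, which is a boundary. So $J$ is good, a contradiction.

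Thus some $\bar z^{\otimes s}$ is a boundary in $\bar C(L^{\otimes s})$. Lifting a bounding element, we see that $z^{\otimes s}$ is represented by a cocycle in $\fm C(L^{\otimes s})$. If $\fm^\ell=0$, then the $\ell$th tensor power of this cocycle is zero.
\end{proof}

\begin{proposition}\label{prop:membership}
Let $X$ and $Y$ be lattices. Then $X\in\thick^\otimes(Y)$ if and only if $\cV(X)\subseteq\cV(Y)$. In particular, $X$ is projective if and only if $\cV(X)\subseteq\{0\}$.
\end{proposition}

\begin{proof}
The lattices whose variety lies in $\cV(Y)$ form a thick tensor ideal, and this gives one implication. For the other we may assume $Y\neq0$. Then the coevaluation is split injective over $\Lambda$, and there is an exact sequence of lattices
\[
0\to\unit\to Y\otimes Y^*\to N\to0\,.
\]
Let $\eta\in\BE^1(N,\unit)\subseteq H^1(N^*)$ be its class, and set
\[
z=\eta\otimes\id_X\in H^1(N^*\otimes X^*\otimes X)\,.
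\]
We show that $z(v)=0$ for all $v$. If $v\notin\cV(Y)$, then $\DS_v(X)=0$ and there is nothing to prove. Suppose that $v\in\cV(Y)$. The image of $\eta$ in $H^1(N^*\otimes Y\otimes Y^*)$ is zero. The map $\DS_v(N^*)\to\DS_v(N^*\otimes Y\otimes Y^*)$ is injective, since $\DS_v$ is monoidal and $\DS_v(Y)\neq0$. Hence $\eta(v)=0$.

By Proposition~\ref{prop:nilpotence} we have $\eta^{\otimes s}\otimes\id_{X^{\otimes s}}=0$ for some $s$. We view $\eta$ as a morphism $\Sigma^{-1}N\to\unit$ in $\sLat(\fg)$, with cone $Y\otimes Y^*$. By the octahedral axiom, the cone of $\eta^{\otimes s}$ lies in the thick tensor ideal generated by $Y$. Its tensor product with $X^{\otimes s}$ has $X^{\otimes s}$ as a summand. As $\thick^\otimes(Y)$ is radical and contains the projectives, it contains $X$. The last claim is the case $Y=U$.
\end{proof}

\section{Classification of tensor ideals}\label{sec:classification}

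From now on $\fg$ is linear. It remains to find the cones that are varieties of lattices.

\subsection{Invariant cones}

We call an ideal $I$ of $S$ \emph{stable} if $Q_a(I)\subseteq I$ for all $a$. A closed cone in $V$ is \emph{invariant} if its vanishing ideal is stable. In a commutative noetherian $\mathbb Q$-algebra, the minimal primes over an ideal that is stable under a derivation are again stable; see \cite[Lemma~3.3.3]{Dixmier}. So the zero set of a stable homogeneous ideal is invariant. It follows that the invariant cones are closed under finite unions, under intersections and under taking irreducible components.

\begin{proposition}\label{prop:invariant}
The cone $\cV(X)$ is invariant for every lattice $X$.
\end{proposition}

\begin{proof}
Fix $a$, and let $k[\varepsilon]$ be the exterior algebra on one odd generator. Since $\fg$ is linear, there is a homomorphism of superalgebras $\Lambda\to k[\varepsilon]$ that sends $\varepsilon_a$ to $\varepsilon$, and $\varepsilon_b$ to $0$ for $b\neq a$. Let $C'=k[\varepsilon]\otimes_\Lambda C(X)$. This is a complex of free $k[\varepsilon]$-modules with $C'/\varepsilon C'=\bar C(X)$. By \eqref{eq:differential} we have
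\begin{equation}\label{eq:leibniz}
d(fx)=f\,dx+\varepsilon\,Q_a(f)\,x\quad\text{for }f\in S\text{ and }x\in C'\,.
\end{equation}
Let $M=H(\bar C(X))$, and let $\beta\colon M\to M$ be the connecting map. That is, if $x\in C'$ lifts a cycle and $dx=\varepsilon y$, then $\beta$ sends the class of $\bar x$ to the class of $\bar y$. Now \eqref{eq:leibniz} gives
\[
\beta(fw)=f\beta(w)+Q_a(f)\,w\quad\text{for }f\in S\text{ and }w\in M\,.
\]
If $f$ annihilates $M$, then so does $Q_a(f)$. Thus the annihilator of $M$ is stable, and the claim follows from Lemma~\ref{lem:support}.
\end{proof}

\begin{proposition}\label{prop:realisation}
Every invariant cone $Z$ is the variety of a lattice.
\end{proposition}

\begin{proof}
The empty cone is $\cV(0)$, so we assume that $Z$ is non-empty. Let $I$ be its vanishing ideal. Since $I$ is stable, the differential \eqref{eq:differential} of $C(U)$ preserves $U\otimes_kI$. We obtain a complex
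\[
K=U\otimes_kS/I\,,
\]
graded by the degree in $S/I$. The differential commutes with right multiplication by $U$. After applying $\Pi$ to the terms of odd degree, $K$ is a complex of finite free right $U$-modules. We identify right and left modules through the antipode. This does not change the homology of $\xi_v$.

The reduction $\bar K=\ext V\otimes_kS/I$ is the Koszul complex of $u_1,\dots,u_n$ on $S/I$, and so its total cohomology is finite-dimensional. We choose $j\geq1$ such that $\bar K$ is exact in all degrees $\geq j$, and set
\[
X=\ker(K^j\to K^{j+1})\,.
\]
By Lemma~\ref{lem:nakayama} this is a lattice, and the sequence
\begin{equation}\label{eq:resolution}
0\to\bar X\to\bar K^j\to\bar K^{j+1}\to\cdots
\end{equation}
is exact.

Let $v\neq0$ and $T=k[\xi_v]/(\xi_v^2)$. As $\ext V$ is free over $T$, the sequence \eqref{eq:resolution} is an injective resolution of the ungraded $T$-module $\bar X$. Hence for all $r\geq1$ we have
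\[
\DS_v(X)\cong\Ext^r_T(k,\bar X)\cong H^{j+r}(\Hom_T(k,\bar K))\,.
\]
The complex $\Hom_T(k,\bar K)=(\ext V)\xi_v\otimes_kS/I$ is isomorphic to $\ext(V/kv)\otimes_kS/I$. This is the Koszul complex, on $S/I$, of a basis of the linear forms that vanish at $v$. Its total cohomology is a finitely generated graded $S$-module with support $Z\cap kv$. So it is non-zero in infinitely many degrees if and only if $v\in Z$. Therefore $\cV(X)$ and $Z$ agree away from the origin, and $\cV(X\oplus U)=Z$.
\end{proof}

\subsection{Classification}

Let $\Inv(\fg)$ be the set of non-empty irreducible invariant cones. We identify it with the set of stable homogeneous primes of $S$, and give it the subspace topology from $\Spech S$. The smallest stable ideal containing a homogeneous ideal is homogeneous. So the closed subsets are the sets $\{Z\mid Z\subseteq Z'\}$ with $Z'$ an invariant cone. The specialisation closed subsets are those that are closed under passing to smaller cones. For a lattice $X$ we set
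\[
\supp(X)=\{Z\in\Inv(\fg)\mid Z\subseteq\cV(X)\}\,.
\]

\begin{theorem}\label{thm:classification}
Let $\fg$ be linear. The maps
\[
\cI\mapsto\bigcup_{X\in\cI}\supp(X)\quad\text{and}\quad\cS\mapsto\{X\mid\supp(X)\subseteq\cS\}
\]
are inverse bijections between the thick tensor ideals of $\Lat(\fg)$ and the specialisation closed subsets of $\Inv(\fg)$. Moreover, there is a homeomorphism
\[
\Inv(\fg)\to\Spc\Lat(\fg)\,,\quad Z\mapsto\cP_Z=\{X\mid Z\not\subseteq\cV(X)\}\,.
\]
It restricts to a homeomorphism from $\Inv(\fg)\smallsetminus\{\{0\}\}$ to $\Spc\sLat(\fg)$.
\end{theorem}

\begin{proof}
An irreducible cone that lies in a union of two closed cones lies in one of them. So by \eqref{eq:tensor} and the 2-out-of-3 property of $\cV$, the second map takes values in thick tensor ideals, and each $\cP_Z$ is a proper prime.

Let $\cS$ be specialisation closed and $Z\in\cS$. By Proposition~\ref{prop:realisation} we have $Z=\cV(X)$ for some $X$, and then $Z\in\supp(X)\subseteq\cS$. Thus $\cS$ is recovered from its ideal. Now let $\cI$ be a thick tensor ideal, and suppose that $\supp(X)$ is contained in the image of $\cI$. By Proposition~\ref{prop:invariant}, each of the finitely many components of $\cV(X)$ belongs to $\supp(X)$. So it lies in $\cV(Y_i)$ for some $Y_i\in\cI$. Then $\cV(X)\subseteq\cV(\bigoplus Y_i)$, and $X\in\cI$ by Proposition~\ref{prop:membership}. This proves the bijection.

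Let $\cP$ be a proper prime. We choose $X\notin\cP$ such that $Z=\cV(X)$ is minimal. If $Y\notin\cP$, then $X\otimes Y\notin\cP$, and so $Z\subseteq\cV(Y)$ by \eqref{eq:tensor}. Conversely, if $Z\subseteq\cV(Y)$, then $Y\notin\cP$ by Proposition~\ref{prop:membership}. Hence $\cP$ consists of the lattices whose variety does not contain $Z$. The cone $Z$ is non-empty, and its components are the varieties of some lattices $X_i$. As $\bigoplus X_i\notin\cP$, one of the $X_i$ is not in $\cP$. So $Z$ is irreducible and $\cP=\cP_Z$.

The map $Z\mapsto\cP_Z$ is injective by Proposition~\ref{prop:realisation}. It identifies $\supp(X)$ with $\{\cP\mid X\notin\cP\}$, and the sets $\supp(X)$ are precisely the closed subsets of $\Inv(\fg)$. So it is a homeomorphism. Finally, $\cP_Z$ contains the projectives if and only if $Z\neq\{0\}$.
\end{proof}

\section{The ring of higher extensions}\label{sec:ring}

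We now compare the spectrum with the ring $\BE^*(\unit,\unit)$, and prove Theorem~\ref{B}. Let
\[
S^Q=\{f\in S\mid Q_a(f)=0\text{ for all }a\}
\]
be the ring of polynomial first integrals.

\subsection{Detection of projectivity}

A class $z\in\BE^r(\unit,\unit)$ is represented by a cocycle in $\Lambda\otimes_kS^r$. Its reduction $\bar z\in S^r$ depends only on $z$. Modulo $\fm^2$ the cocycle condition reads $\sum\varepsilon_aQ_a(\bar z)=0$, and so $\bar z\in S^Q$. We say that $z$ \emph{acts nilpotently} on $X$ if $z^s\otimes\id_X=0$ in $\BE^{rs}(X,X)$ for some $s$.

\begin{lemma}\label{lem:acts}
A class $z\in\BE^r(\unit,\unit)$ with $r\geq1$ acts nilpotently on $X$ if and only if $\bar z$ vanishes on $\cV(X)$.
\end{lemma}

\begin{proof}
The value of $z^s\otimes\id_X$ at $v$ is $\bar z(v)^s$ times the identity of $\DS_v(X)$, up to sign. This proves one implication. If $\bar z$ vanishes on $\cV(X)$, then Proposition~\ref{prop:nilpotence}, applied to $z\otimes\id_X$, shows that $z$ acts nilpotently on some $X^{\otimes s}$. The objects of $\sLat(\fg)$ on which $z$ acts nilpotently form a thick tensor ideal, and this ideal is radical. So it contains $X$.
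\end{proof}

\begin{theorem}\label{thm:detection}
For a linear $\fg$ the following are equivalent:
\begin{enumerate}
\item $\fg$ is abelian;
\item every lattice on which all classes of positive degree in $\BE^*(\unit,\unit)$ act nilpotently is projective.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\fg$ is abelian, then the $u_i^2$ define classes in $\BE^2(\unit,\unit)$. So (2) follows from Lemma~\ref{lem:acts} and Proposition~\ref{prop:membership}.

Assume (2). Let $Z$ be the common zero set of the homogeneous first integrals of positive degree. They generate a stable ideal, so $Z=\cV(X)$ for some $X$ by Proposition~\ref{prop:realisation}. By Lemma~\ref{lem:acts} the lattice $X$ satisfies the hypothesis of (2), and hence $Z=\{0\}$. Therefore $S$ is a finite module over $S^Q$. In characteristic zero, a derivation of a domain that vanishes on a subring also vanishes on the elements algebraic over it. Thus all $Q_a$ are zero.
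\end{proof}

\subsection{Failure of finite generation}

Let $\fg=\fg(Q_1,\dots,Q_m)$ be as in Example~\ref{ex:squarezero}. Then $C(\unit)=S\oplus\bigoplus_a\varepsilon_aS$, and the differential sends $f\in S$ to $\sum\varepsilon_aQ_a(f)$ and is zero on each $\varepsilon_aS$. By \eqref{eq:ext} we have
\begin{equation}\label{eq:ring}
\BE^r(\unit,\unit)=
\begin{cases}
S^Q\cap S^r&\text{if $r$ is even,}\\
\coker\bigl(S^{r-1}\to\bigoplus_a\varepsilon_aS^r\bigr)&\text{if $r$ is odd.}
\end{cases}
\end{equation}
The classes of odd degree span an ideal of square zero. So $\BE^*(\unit,\unit)$ modulo nilpotents is the even degree part of $S^Q$.

\begin{example}\label{ex:nonfg}
Let $n\geq2$, and take the vector fields $u_i^2\,\partial/\partial u_j$ for all $i$ and $j$. Then $S^Q=k$. Since $\dim S^r>\dim S^{r-1}$, the group $\BE^r(\unit,\unit)$ is non-zero for all odd $r$. All products in positive degrees vanish, and so the ring is not finitely generated.

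Let $I$ be a stable homogeneous prime with $u_i\notin I$ for some $i$. Then $I$ is stable under all partial derivatives, and so $I=0$. By Theorem~\ref{thm:classification}, the category $\sLat(\fg)$ has no thick tensor ideals other than zero and itself. On the other hand, the ranks in the minimal projective resolution of $\unit$ grow like $r^{n-1}$.
\end{example}

\begin{example}\label{ex:nagata}
Let $G$ be a connected linear algebraic group acting linearly on $V$. Take the vector fields $u_i\delta$, where $1\leq i\leq n$ and $\delta$ runs through a basis of the Lie algebra of $G$, acting on $S$ by derivations. Then $S^Q=S^G$. The points of $\Spc\Lat(\fg)$ are the irreducible $G$-stable closed cones.

By Nagata's counterexample to Hilbert's fourteenth problem, there is such an action for which $S^G$ is not finitely generated; see \cite{Totaro} for examples over every field. Then its even degree part is not finitely generated either, because the odd degree part is isomorphic to an ideal of the even degree part. So $\BE^*(\unit,\unit)$ is not finitely generated modulo nilpotents.
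\end{example}

\subsection{Bounded extensions}

Let $\Lambda$ be the exterior algebra on odd generators $\varepsilon_1,\dots,\varepsilon_n$. Let $E=\sum u_i\,\partial/\partial u_i$ be the Euler vector field, and set $Q_a=u_aE$ for $1\leq a\leq n$. These vector fields commute, so \eqref{eq:jacobi} holds. We denote the resulting linear Lie superalgebra by $\mathfrak e_n$.

\begin{theorem}\label{thm:euler}
For all $X,Y\in\Lat(\mathfrak e_n)$ we have $\BE^r(X,Y)=0$ for $r\gg0$, and $\BE^r(\unit,\unit)=0$ for $r\geq2$. However,
\[
\Spc\Lat(\mathfrak e_n)\cong\Spech k[u_1,\dots,u_n]\quad\text{and}\quad\Spc\sLat(\mathfrak e_n)\cong\mathbb P^{n-1}_k\,.
\]
\end{theorem}

\begin{proof}
Every homogeneous ideal is stable under $E$. So the description of the spectra follows from Theorem~\ref{thm:classification}.

Let $\theta=\sum\varepsilon_a\otimes u_a$. By \eqref{eq:differential}, the differential on $C^r(X)$ is $D+r\theta$. For $X=\unit$ we have $D=0$, and $(\Lambda\otimes_kS,\theta)$ is the Koszul complex of $u_1,\dots,u_n$. This is exact in all positive degrees. Hence $H^r(\unit)=0$ for $r\geq2$.

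By \eqref{eq:ext}, it remains to show that $H^r(X)=0$ for $r\gg0$ and any lattice $X$. The $S$-linear endomorphism $(D+(r+1)\theta)(D+r\theta)$ of $X\otimes_kS$ vanishes in degree $r$. As $X\otimes_kS$ is free over $S$, it is zero. This holds for all $r\geq0$, and hence as a polynomial identity in $r$. Substituting $t=1/r$, we obtain a complex of graded $S[t]$-modules
\begin{equation}\label{eq:family}
F\xrightarrow{\ d_0\ }F\xrightarrow{\ d_1\ }F\,,\qquad d_0=\theta+tD\,,\quad d_1=(1+t)\theta+tD\,,
\end{equation}
where $F=X\otimes_kS[t]$ and $t$ has degree zero. For $r\geq1$, the group $H^{r+1}(X)$ is the degree $r+1$ part of the homology of the specialisation of \eqref{eq:family} at $t=1/r$.

The points of $\mathbb P^{n-1}\times\mathbb A^1$ at which the fibre of \eqref{eq:family} is not exact form a closed subset. At $(v,0)$ both maps are multiplication by $\sum v_a\varepsilon_a$, and the fibre is exact because $X$ is free over $\Lambda$. Hence the image of this subset in $\mathbb A^1$ is closed and does not contain $0$. So it lies in the zero set of a non-zero polynomial $g\in k[t]$. The $k[t]$-torsion of $\coker d_1$ is a finitely generated $S[t]$-module, and we may assume that $g$ annihilates it.

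Let $M$ be the homology of \eqref{eq:family}. The complex is locally exact wherever its fibre is exact. So $M[g^{-1}]$ is a finitely generated graded module supported on $u_1=\dots=u_n=0$, and it vanishes in all degrees larger than some $r_0$. Suppose that $g(t_0)\neq0$. Since $t-t_0$ is injective on $\coker d_1$, every cycle in the specialisation at $t_0$ lifts to a cycle in $F$. Thus the homology of this specialisation also vanishes in degrees larger than $r_0$. As $g(1/r)\neq0$ for all but finitely many $r$, the claim follows.
\end{proof}

Theorem~\ref{thm:detection}, Examples~\ref{ex:nonfg} and~\ref{ex:nagata}, and Theorem~\ref{thm:euler} together prove Theorem~\ref{B}.

\begin{remark}
The enveloping algebra of $\mathfrak e_1$ is the $4$-dimensional algebra generated by $\varepsilon$ and $\xi$ with relations $\varepsilon^2=0$, $\varepsilon\xi=-\xi\varepsilon$ and $\xi^2=-\varepsilon\xi$. Non-projective modules over self-injective algebras with no self-extensions in large degrees go back to Schulz \cite{Schulz}. In Theorem~\ref{thm:euler} the vanishing holds for all pairs of objects of a rigid symmetric tensor category.

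The characteristic matters here. In characteristic $p$ the elements $u_i^p$ are cocycles for \eqref{eq:differential}, and each $H^*(X)$ is a finite module over $k[u_1^p,\dots,u_n^p]$.
\end{remark}

\section{Examples of spectra}\label{sec:examples}

In this section all Lie superalgebras are of the form $\fg(Q_1,\dots,Q_m)$; see Example~\ref{ex:squarezero}. Propositions~\ref{prop:finite} and~\ref{prop:differential} prove Theorem~\ref{C}.

\subsection{Finite spectra}

Here the word `lattice' also occurs in its order-theoretic sense. The one-element lattice is the spectrum of the category of finite-dimensional superspaces, which is the degenerate case $\fg=0$.

\begin{proposition}\label{prop:finite}
Let $L$ be a finite lattice with at least two elements. There is a linear $\fg$ such that $\Inv(\fg)$, ordered by inclusion, is isomorphic to $L$.
\end{proposition}

\begin{proof}
Let $o$ be the least element of $L$. We take one variable $u_x$ for each $x\in L\smallsetminus\{o\}$, and the vector fields
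\[
u_xu_y\frac{\partial}{\partial u_z}\quad\text{for all }x,y,z\in L\smallsetminus\{o\}\text{ with }z\leq x\vee y\,.
\]
For $w\in L$ let $Z_w$ be the subspace defined by $u_z=0$ for all $z\not\leq w$. If $z\leq x\vee y$ and $z\not\leq w$, then $x\not\leq w$ or $y\not\leq w$. So $Z_w$ is invariant. Moreover, $Z_w\subseteq Z_{w'}$ if and only if $w\leq w'$.

Conversely, let $I$ be a stable homogeneous prime, and let $T=\{x\mid u_x\notin I\}$. Suppose that $x,y\in T$ and $o\neq z\leq x\vee y$. As $I$ is prime and $u_xu_y\notin I$, the ideal $I$ is stable under $\partial/\partial u_z$. Since $1\notin I$, it follows that $z\in T$. Hence $T=\{z\mid o\neq z\leq w\}$, where $w$ is the join of $T$. The image of $I$ in the coordinate ring of $Z_w$ is a proper ideal that is stable under all partial derivatives. So it is zero, and $I$ is the ideal of $Z_w$.
\end{proof}

By contrast, a noetherian ring with finitely many primes has Krull dimension at most one.

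\begin{example}\label{ex:jouanolou}
Let $k=\mathbb C$, and let $\fg=\fg(Q)$ for the single vector field
\[
Q=u_2^2\frac{\partial}{\partial u_1}+u_3^2\frac{\partial}{\partial u_2}+u_1^2\frac{\partial}{\partial u_3}\,.
\]
Then $U$ has dimension $16$. Jouanolou proved that no non-constant polynomial $f$ divides $Q(f)$; see \cite{Jouanolou,MNS}. So there is no invariant cone of dimension two. A line $kv$ is invariant if and only if $(v_2^2,v_3^2,v_1^2)$ is a multiple of $v$. Such a line has a unique generator with $(v_2^2,v_3^2,v_1^2)=v$, and these generators correspond to the solutions of $v_1^7=1$. Thus $\Spc\Lat(\fg)$ has nine points: the origin, seven lines and $V$. The number of thick tensor ideals is $1+2^7+1=130$.
\end{example}

\subsection{Differential spectra}

\begin{proposition}\label{prop:differential}
Let $R$ be a non-zero finitely generated commutative $k$-algebra with derivations $\delta_1,\dots,\delta_m$. There is a linear $\fg$ such that the subspace of $\operatorname{Spec}R$ of primes stable under all $\delta_a$ is homeomorphic to a locally closed subspace of $\Spc\sLat(\fg)$.
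\end{proposition}

\begin{proof}
Let $W_1$ be a finite-dimensional subspace that contains $1$ and generates $R$. We choose $e\geq1$ with $\delta_a(W_1)\subseteq W_1^{e+1}$ for all $a$. Then $W=W_1^e$ satisfies $\delta_a(W)\subseteq W^2$. Let $w_1=1,w_2,\dots,w_n$ be a basis of $W$, and define
\[
\pi\colon S\to R[t]\quad\text{by}\quad u_i\mapsto w_it\,.
\]
We extend $\delta_a$ to $R[t]$ by $\delta_a(t)=0$, and choose $Q_a(u_i)\in S^2$ mapping to $\delta_a(w_i)t^2$. Then $\pi Q_a=t\delta_a\pi$, and $\pi$ induces an isomorphism
\[
(S/\ker\pi)[u_1^{-1}]\cong R[t,t^{-1}]\,.
\]
So the homogeneous primes of $S$ that contain $\ker\pi$ and do not contain $u_1$ form a locally closed subspace homeomorphic to $\operatorname{Spec}R$. Such a prime is stable under $Q_a$ if and only if the corresponding prime of $R$ is stable under $\delta_a$. Now apply Theorem~\ref{thm:classification} to $\fg(Q_1,\dots,Q_m)$.
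\end{proof}

\begin{example}
Let $\{-,-\}$ be a Poisson bracket on $S$ with $\{u_i,u_j\}\in S^2$ for all $i$ and $j$, and take $Q_a=\{u_a,-\}$. Then $\Spc\Lat(\fg)$ is the space of homogeneous Poisson prime ideals of $S$. By \eqref{eq:ring}, the ring $\BE^*(\unit,\unit)$ modulo nilpotents is the even degree part of the Poisson centre.
\end{example}

\end{document}
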